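# A short proof of Sodin's bound on the number of zeros in analytic quasianalytic classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Sodin bounded the number of zeros in the closed unit disc of a function from an arbitrary analytic quasianalytic class. We give a short, self-contained proof of a stronger bound. We apply to the function an explicit polynomial in $z\,d/dz$ that makes the constant term dominant. A Rolle-type inequality then bounds the number of zeros of the function by the size of the roots of that polynomial.

## 1. Known results and the theorem

Let $f(z)=\sum_{n\ge0}a_nz^n$, where $a_n=O(n^{-k})$ for every $k$. Then $f$ is smooth on the closed unit disc $\overline{\mathbb D}$. Write $n_f$ for the number of its zeros in $\overline{\mathbb D}$, counted with multiplicity.

Let $W=(w_n)_{n\ge0}$ satisfy $w_n\in[1,\infty]$, $\sum 1/w_n=1$, and $1/w_n=O(n^{-k})$ for every $k$. Put
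$$
\|f\|_W=\sup_n|a_n|w_n,\qquad M_k=\sum_{n\ge0}\frac{n^{k/2}}{w_n},\qquad h(k)=\frac{M_{k-1}}{M_k}.
$$
We exclude the trivial case $w_0=1$, in which $h$ is undefined. We have $M_0=1$, and $h$ is non-increasing by the Cauchy–Schwarz inequality. For $A\ge0$ let
$$
N_W(A)=\sup\{n_f:\ f\not\equiv0,\ |f(0)|\ge e^{-A}\|f\|_W\}.
$$

By work of Carleson, Rodríguez-Salinas and Korenblum (see [6] for references), the condition $\sum h(k)=\infty$ implies that $n_f<\infty$ whenever $0<\|f\|_W<\infty$. For the Gevrey weights $w_n=\mathrm{const}\cdot e^{an^\alpha}$ and $A\ge1$, Borichev, Frank and Volberg [1] proved that $N_W(A)\le CA^{\alpha/(2\alpha-1)}$ if $\frac12<\alpha<1$, and that $N_W(A)\le e^{C\sqrt A}$ if $\alpha=\frac12$. The estimate for general weights is due to Sodin.

**Sodin's theorem** [6, Proposition 1]. *Suppose that $\sum h(k)=\infty$. Let $p$ be the least integer such that*
$$
p\ge\lceil A+3\rceil\qquad\text{and}\qquad\sum_{\lceil A+3\rceil<k\le p}h(k)\ge25\sqrt A, \tag{1}
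$$
*and let $m=\max\big(p,\ \min\{k:h(k)\le1/p\}\big)$. Then $N_W(A)\le300\,h(2m)^{-2}$.*

We prove the following.

**Theorem.** *Let $M_0=1,M_1,M_2,\dots$ be positive numbers such that $h(k)=M_{k-1}/M_k$ is non-increasing. Let $A\ge0$, and let $f(z)=\sum a_nz^n$ satisfy*
$$
|a_0|\ge e^{-A},\qquad \sum_{n\ge0}|a_n|\,n^{k/2}\le M_k\quad(k=0,1,2,\dots). \tag{2}
$$
*Then, for every integer $p$ satisfying (1),*
$$
n_f\le 32\,h(2p)^{-2}+A+3. \tag{3}
$$

**This implies Sodin's theorem, with 33 in place of 300.** After the normalisation $\|f\|_W=1$, every function in the definition of $N_W(A)$ satisfies (2). The definition of $m$ gives
$$
h(2p)^{-2}\le h(2m)^{-2}\qquad\text{and}\qquad A+3\le p^2\le h(2m)^{-2}.
$$
Hence $N_W(A)\le33\,h(2m)^{-2}$.

If $h(k)>1/p$ for all $k$, then $m=\infty$ and $h(2m)$ is read as $\lim h(k)$. That case is trivial: $w_n=\infty$ for $n>\lim h(k)^{-2}$, so $f$ is a polynomial of degree at most $h(2m)^{-2}$. The Theorem does not assume $\sum h(k)=\infty$, so it also covers the non-quasianalytic case noted in [6, Remark 1.3].

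**What is new.** The proof in [6] is the only earlier proof for general weights that I know of. It first locates a cluster of zeros by Jensen's formula and a covering argument. Lavie's interpolation inequality and estimates for Stirling numbers then show that $\sum a_n\cos(\sqrt n\,x)$ is nearly flat at $0$. Bang's quantitative Denjoy–Carleman theorem propagates this smallness, which contradicts a lower bound of Nazarov.

The proof below does not localise the zeros or propagate smallness, and it needs none of those results. It uses the argument principle and two elementary lemmas, both proved in full. It also removes the parameter $m$ from the estimate, which improves its order of growth for Gevrey weights with $\alpha>\frac12$ (Section 5).

**Borrowed ideas.** Inequality (5) below is a form of Voorhoeve's complex Rolle theorem. Iterating it is the method used for exponential polynomials in [7, 3]; see also [5]. Testing the coefficients against a polynomial $P(n)$ is a known way to bound the multiplicity of a single zero [2]. The substitution $n\mapsto\sqrt n$ is used in [6]. A multiplier vanishing at the first $O(A)$ positive integers appears in Nazarov's lemma [6, Lemma 2.2]. The bound $|1+is-s^2|\le1$ on $[-1,1]$ is familiar from the stability of difference schemes [4].

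## 2. Counting zeros with a multiplier

Let $D=z\,d/dz$. For any polynomial $P$ we have $P(D)f=\sum P(n)a_nz^n$.

**Lemma 1.** *Let $f(z)=\sum a_nz^n$ with $a_n=O(n^{-k})$ for every $k$. Let $P$ be a polynomial with $P(0)=1$, and let $I$ be a real interval containing $0$ and the real parts of all roots of $P$. If*
$$
\sum_{n\ge1}n\,|P(n)a_n|<\tfrac34|a_0|, \tag{4}
$$
*then $n_f\le2|I|+3$.*

*Proof.* **Step 1: Rolle's inequality.** For a polynomial $g$ without zeros on the unit circle, and for $c\in\mathbb R$, put
$$
u_g(t)=\frac{d}{dt}\arg g(e^{it})=\operatorname{Re}\frac{Dg}{g}(e^{it}),\qquad
V(g,c)=\frac1{2\pi}\int_0^{2\pi}|u_g(t)-c|\,dt .
$$
The function $V(g,c)$ is $1$-Lipschitz in $c$. The argument principle gives $n_g\le V(g,0)$.

Let $\lambda\in\mathbb C$ and $c=\operatorname{Re}\lambda$. We claim that if $\tilde g=(D-\lambda)g$ also has no zeros on the circle, then
$$
V(g,c)\le V(\tilde g,c). \tag{5}
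$$
Write $(\tilde g/g)(e^{it})=R(t)e^{i\varphi(t)}$, where $R>0$ and $\varphi$ is real-analytic. Since $\tilde g/g=Dg/g-\lambda$, we have $u_g-c=R\cos\varphi$. Also $u_{\tilde g}=u_g+\varphi'$. Therefore
$$
|u_{\tilde g}-c|\ \ge\ (u_{\tilde g}-c)\operatorname{sgn}\cos\varphi\ =\ |u_g-c|+\varphi'\operatorname{sgn}\cos\varphi .
$$
The last term integrates to $\int_{\varphi(0)}^{\varphi(2\pi)}\operatorname{sgn}\cos s\,ds$. This integral vanishes because $\varphi(2\pi)-\varphi(0)\in2\pi\mathbb Z$, and (5) follows.

**Step 2: iteration.** List the roots $\lambda_1,\dots,\lambda_d$ of $P$, with multiplicity, so that $c_j=\operatorname{Re}\lambda_j$ is non-decreasing. Put $c_0=c_{d+1}=0$, $f_0=f$ and $f_j=(D-\lambda_j)f_{j-1}$. Suppose for now that $f$ is a polynomial and that no $f_j$ vanishes on the circle. By the Lipschitz property and (5),
$$
V(f_{j-1},c_{j-1})\le V(f_j,c_j)+|c_j-c_{j-1}|\qquad(1\le j\le d).
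$$
Summing, and using the ordering of the roots, we get
$$
n_f\le V(f_0,0)\le V(f_d,0)+\sum_{j=1}^{d+1}|c_j-c_{j-1}|\le V(f_d,0)+2|I| .
$$
Now $f_d$ is a non-zero constant multiple of $F=P(D)f$. By (4), on the circle we have $|DF|<\frac34|a_0|$ and $|F|>\frac14|a_0|$. Hence $V(f_d,0)\le3$, as required.

**Step 3: approximation.** In general, fix any finite list of $N$ zeros of $f$ in $\overline{\mathbb D}$, each repeated at most as often as its multiplicity. Let $s_K$ be the $K$-th partial sum of $f$. Let $r_K$ be the Hermite interpolant of $s_K$ at these points, of degree less than $N$.

Each derivative of $s_K$ converges on $\overline{\mathbb D}$ to the corresponding derivative of $f$, so the coefficients of $r_K$ tend to $0$. Thus, for large $K$, the polynomial $g=s_K-r_K$ satisfies (4) and has at least $N$ zeros in $\overline{\mathbb D}$. The same is true of $g(\rho z)$ for $\rho>1$ close to $1$.

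The polynomials $(D-\lambda_j)\cdots(D-\lambda_1)g$, $0\le j\le d$, do not vanish at $0$, and dilation commutes with $D$. So, after excluding finitely many values of $\rho$, Step 2 applies to $g(\rho z)$. It gives $N\le2|I|+3$. ∎

## 3. An explicit polynomial

The next lemma gives a polynomial substitute for $2(1-\cos L\sqrt x)/(L^2x)$, with control of its roots.

**Lemma 2.** *Let $J\ge1$ and $t_1\ge\dots\ge t_{2J}>0$. Put*
$$
L=t_1+\dots+t_J,\qquad \pi_0(x)=1,\qquad \pi_j(x)=(t_1\cdots t_j)^2x^j .
$$
*There is a polynomial $Q$ with $Q(0)=1$, with all roots in the disc $|x|<4t_{2J}^{-2}$, such that*
$$
x\,|Q(x)|\le\frac6{L^2}\max_{0\le j\le2J}\pi_j(x)\qquad(x\ge0). \tag{6}
$$

*Proof.* Define the polynomial $C$ by letting $C(y^2)$ be the even part of
$$
\prod_{k=1}^J\big(1+it_ky-t_k^2y^2\big).
$$
Then $C(x)=1-\kappa x+\cdots$, where $\kappa=\sum_{1\le j\le k\le J}t_jt_k\ge L^2/2$. Set
$$
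Q(x)=\frac{1-C(x)+\pi_{2J}(x)}{\kappa x}.
$$
Since $2J\ge2$, this is a polynomial with $Q(0)=1$.

For real $s$ we have $|1+is-s^2|^2=1-s^2+s^4\le\max(1,s^4)$. As the $t_k$ are non-increasing, it follows that for $x\ge0$
$$
|C(x)|\le\prod_{k=1}^J\max(1,t_k^2x)=\max_{0\le j\le J}\pi_j(x).
$$
So each of the three terms in the numerator of $Q$ has modulus at most $\max_{j\le 2J}\pi_j(x)$. This gives (6).

If $x\in\mathbb C$ and $|x|\ge4t_{2J}^{-2}$, then $t_k^2|x|\ge4$ for every $k$. Hence
$$
|1-C(x)|\le1+3^J|\pi_J(x)|<4^J|\pi_J(x)|\le|\pi_{2J}(x)|,
$$
and so $Q(x)\ne0$. ∎

## 4. Proof of the Theorem

If $A<\frac12$, then (2) gives $|a_0|>\frac12>\sum_{n\ge1}|a_n|$, so $n_f=0$. Assume that $A\ge\frac12$, and put
$$
B=\Big\lceil\frac A2\Big\rceil,\qquad J=\Big\lfloor\frac p{2B}\Big\rfloor,\qquad t_k=2^{-1/(2B)}\,h(2Bk).
$$
Since $2B<A+2<p$, we have $J\ge1$. Take $Q$ from Lemma 2. We apply Lemma 1 to
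$$
P(x)=Q(x)^B\prod_{j=1}^{B-1}\Big(1-\frac xj\Big).
$$

**The roots.** Since $4BJ\le2p$, the roots of $Q$ have modulus less than $\Lambda=8\,h(2p)^{-2}$. We may therefore take $I=[-\Lambda,\Lambda+B-1]$, for which
$$
2|I|+3\le32\,h(2p)^{-2}+A+3 .
$$
To prove (3), it remains to verify (4).

**The sum.** For an integer $n\ge1$, the product in the definition of $P(n)$ has modulus $\binom{n-1}{B-1}\le n^{B-1}/(B-1)!$. Hence (6) gives
$$
n|P(n)|\le\frac{(6/L^2)^B}{(B-1)!}\sum_{j=0}^{2J}\pi_j(n)^B. \tag{7}
$$
By (2) and the monotonicity of $h$,
$$
\sum_{n\ge1}|a_n|\,\pi_j(n)^B\le2^{-j}M_{2Bj}\prod_{k=1}^jh(2Bk)^{2B}\le2^{-j}M_{2Bj}\prod_{l=1}^{2Bj}h(l)=2^{-j}. \tag{8}
$$
Since $2B(J+1)>p$, monotonicity and (1) also give
$$
2B\sum_{k=1}^Jh(2Bk)\ge\sum_{l=2B}^{p}h(l)\ge25\sqrt A,
$$
so that
$$
\Big(\frac6{L^2}\Big)^B\le2\Big(\frac{24B^2}{625A}\Big)^B. \tag{9}
$$

Put $s=A/B$. Then $\frac12\le s\le2$, and $e^s/s<4$ on this interval. Combining (7), (8) and (9) with $|a_0|\ge e^{-A}$ and $B!\ge e(B/e)^B$, we obtain
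$$
\frac1{|a_0|}\sum_{n\ge1}n|P(n)a_n|
\le\frac{4e^A}{(B-1)!}\Big(\frac{24B^2}{625A}\Big)^B
\le\frac{4B}e\Big(\frac{24e}{625}\cdot\frac{e^s}s\Big)^B
\le\frac{4B}{e\,2^B}\le\frac2e<\frac34 .
$$
Here we used $96e/625<\frac12$ and $B\,2^{-B}\le\frac12$. This proves (4), and the Theorem follows. ∎

## 5. The Gevrey case

Let $w_n=\mathrm{const}\cdot e^{an^\alpha}$, where $a>0$ and $\frac12\le\alpha\le1$, and let $A\ge1$. Maximising $n^{k/2}e^{-an^\alpha/2}$ over $n$ shows that
$$
\sum_n\frac{n^{k/2}}{w_n}\le K^k(k!)^{1/(2\alpha)}
$$
for some $K=K(a,\alpha)$. The Theorem therefore applies with $h(k)=K^{-1}k^{-1/(2\alpha)}$. Condition (1) holds with $p=O(A^{\alpha/(2\alpha-1)})$ if $\alpha>\frac12$, and with $p=e^{O(\sqrt A)}$ if $\alpha=\frac12$. Thus
$$
N_W(A)\le CA^{1/(2\alpha-1)}\quad\big(\tfrac12<\alpha\le1\big),\qquad\qquad N_W(A)\le e^{C\sqrt A}\quad\big(\alpha=\tfrac12\big),
$$
where $C=C(a,\alpha)$.

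For $\alpha>\frac12$ this improves the exponent $2\alpha/(2\alpha-1)$ given by Sodin's theorem. For $\frac12<\alpha<1$, the exponent $\alpha/(2\alpha-1)$ proved for these particular weights in [1] is smaller still.
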